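\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Planes on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the dimension of a family of planes on any smooth hypersurface $X\subset\PP^n$ of degree $d$, for all $n\geq5$ and $d\geq3$. If the planes sweep out a subvariety of codimension $1$, or of codimension at least $d-2$, then their family is no larger than one of three classical families on the Fermat hypersurface. If they cover $X$, the same bound holds up to an error of one. In the remaining cases the error is controlled by the non-free lines and is at most $d-4$. As an application, we find for $d\leq5$ the exact range in which restriction of the equation of $X$ to three variables is a flat map.
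\end{abstract}

\maketitle

\section{Introduction}
The ground field is algebraically closed of characteristic $0$. Throughout, $X=V(f)\subset\PP^n=\PP(V)$ is a smooth hypersurface of degree $d\geq3$ with $n\geq5$, and $F_k(X)$ is its Fano scheme of $k$-planes. A \emph{family} of $k$-planes is an irreducible closed subvariety of the Grassmannian.

\begin{question}\label{q-max}
How large can a family of $k$-planes on a smooth hypersurface of degree $d$ in $\PP^n$ be?
\end{question}

Harris, Mazur and Pandharipande \cite{HMP} showed that $F_k(X)$ has the expected dimension $(k+1)(n-k)-\binom{d+k}{k}$ when $n$ is very large. Beheshti and Riedl \cite{BR} showed that $n\geq2\binom{d+k-1}{k}+k-2$ is enough. Mishra \cite{Mishra} has a weaker bound which also holds in characteristic greater than $d$. For lines, Question \ref{q-max} was recently settled by Yu \cite{Yu}, who proved the de Jong--Debarre Conjecture in the following form: a family $S$ of lines whose union has codimension $a$ in $X$ satisfies
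\begin{equation}\label{eq-yu}
\dim S\leq\max\{2n-d-3-2a,\ n-3\}.
\end{equation}

This paper concerns the next case, $k=2$. Three numbers compete:
\[ e(n,d)=3(n-2)-\binom{d+2}{2},\qquad 2n-d-7,\qquad \left\lfloor\frac{3(n-5)}{2}\right\rfloor. \]
The first is the expected dimension. The second comes from a conical hyperplane section, and the third from linear spaces of maximal dimension. The Fermat hypersurface has a family of planes of dimension at least the largest of the three (Proposition \ref{prop-examples}). Our main result is an analog of \eqref{eq-yu}.

\begin{theorem}[cf Theorem \ref{thm-main} and Proposition \ref{prop-theta}]\label{thm-intro}
Let $B$ be a family of planes in $X$ whose union has codimension $a$ in $X$. Then
\[ \dim B\leq\max\left\{e(n,d)-3a,\ \ 2n-d-7+\theta,\ \ \left\lfloor\frac{3(n-5)}{2}\right\rfloor\right\}, \]
where
\[ \theta=\begin{cases}0&\text{if $a=1$ or $a\geq d-2$},\\ 1&\text{if $a=0$},\\ d-2-a&\text{if $2\leq a\leq d-3$}.\end{cases} \]
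If the locus of non-free lines of $X$ has dimension at most $n-3$, one may take $\theta=0$ for every $a\geq1$.
\end{theorem}

For $d\leq5$ this determines the largest value of $\dim F_2(X)$ to within one, for every $n$. For all $d$ it gives the following, to be compared with the bound $n\geq d(d+1)$ of \cite{BR}.

\begin{corollary}[cf Corollaries \ref{cor-expected} and \ref{cor-irr}]
The scheme $F_2(X)$ has the expected dimension if $n\geq\binom{d+1}{2}+\max\{1,d-4\}$. It is irreducible if $n\geq\binom{d+1}{2}+\max\{3,d-3\}$. For $n<\binom{d+1}{2}$ there are smooth hypersurfaces on which it has larger dimension than expected.
\end{corollary}

For the related problem of restricting $f$ to three variables, the error of one disappears.

\begin{corollary}[cf Corollary \ref{cor-flat}]
Suppose that $d\leq5$, or that the locus of non-free lines of $X$ has dimension at most $n-3$. Then the map sending $(v_1,v_2,v_3)\in V^3$ to the ternary form $f(s_1v_1+s_2v_2+s_3v_3)$ is flat if and only if $n\geq\binom{d+1}{2}+1$.
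\end{corollary}

These results fall short of a complete answer to Question \ref{q-max}. We expect Theorem \ref{thm-intro} to hold with $\theta=0$ in all cases, but we have not proved this for $a=0$ or for $2\leq a\leq d-3$. We do not treat $k\geq3$.

The proof views the planes through a point $x$ as lines on the scheme $F^x(X)$ of lines through $x$. The idea of studying the determinant of the conormal bundle of a swept variety on a cone of lines is due to Yu \cite{Yu}, who builds on Landsberg and Tommasi \cite{LT}. We replace his Chern class inequality by a vanishing argument, which allows several equations. Since $x$ need not be general in $X$, the scheme $F^x(X)$ may be singular. We bound its singular locus by the method of \cite{BR}. This alone would miss the number $2n-d-7$ by one. To reach it, we add linear equations and show that in the extreme case the planes lie in large linear spaces. We then exclude these by B\'ezout's theorem.

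\subsection*{Outline of Paper}
Section \ref{sec-lines} contains what we need about lines. In Section \ref{sec-planes} we give the examples, prove Theorem \ref{thm-intro}, and discuss irreducibility. Section \ref{sec-sections} treats flatness.

\section{The case of lines}\label{sec-lines}
Projective bundles parameterize one-dimensional subspaces, and $\dim\emptyset=-1$. We write $\hat\Lambda$ for the vector space underlying a linear space $\Lambda$.

\subsection{Cones of lines}
We begin with a version of the standard vanishing argument for twisted differential forms on complete intersections (cf \cite{BrR}).

\begin{lemma}\label{lem-vanishing}
Let $W$ be a smooth projective variety with a nef and big line bundle $H$. Let $E=\bigoplus_{i=1}^cH^{e_i}$ with all $e_i\geq0$, and let $V'\otimes\OO_W\to E$ be a surjection, where $V'$ is a vector space. Suppose that $0\leq a<\dim W$, and that there is a nonzero section $s$ of $\bigwedge^{c+a}V'^*\otimes H^b$ with $s\wedge\varphi=0$ for all local sections $\varphi$ of $E^\vee\subset V'^*\otimes\OO_W$. Then $b\geq\sum e_i$.
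\end{lemma}

\begin{proof}
Let $M$ be the kernel of the surjection. The condition on $s$ says that it is a section of the subbundle $\bigwedge^aM^\vee\otimes\det E^\vee\otimes H^b$. There is an exact sequence
\[ 0\to\Sym^aE^\vee\to\Sym^{a-1}E^\vee\otimes V'^*\to\dots\to\textstyle\bigwedge^aV'^*\otimes\OO_W\to\bigwedge^aM^\vee\to0. \]
Suppose $b<\sum e_i$, and twist by $\det E^\vee\otimes H^b$. Every term of the resolution becomes a sum of negative powers of $H$. By Kawamata--Viehweg vanishing and Serre duality, these have no cohomology in degrees less than $\dim W$. The resolution has length $a<\dim W$, so the last term has no nonzero sections. This is a contradiction.
\end{proof}

Let $S$ be a family of lines in a projective space $\PP(V')$ with union $Y$. Put $t=\dim S+1-\dim Y$. The lines of $S$ through a general point of $Y$ form a set of pure dimension $t$. We call the union of the lines in one of its components a \emph{general cone} of $S$. It has dimension $t+1$.

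A general line $\ell\in S$ meets the smooth locus of $Y$. The affine tangent spaces of $Y$ along $\ell$ therefore extend to a subbundle $A_\ell\subset V'\otimes\OO_\ell$ containing $\hat\ell\otimes\OO_\ell$. We set
\[ b(S)=-\deg A_\ell,\qquad N_\ell=\bigl(A_\ell/(\hat\ell\otimes\OO_\ell)\bigr)(1)\subset N_{\ell/\PP(V')}. \]

\begin{lemma}[cf Proposition 2.1 from \cite{Yu}]\label{lem-b}
The bundle $N_\ell$ is globally generated, and $b(S)\leq\dim Y-1-t$.
\end{lemma}

\begin{proof}
By generic smoothness of the evaluation map, $T_\ell S$ is a space of sections of $N_\ell$ which generates it at a general point of $\ell$. Hence $N_\ell$ has no negative summand. Its rank is $\dim Y-1$ and its degree is $\dim Y-1-b(S)$. Therefore
\[ t+\dim Y-1=\dim S\leq h^0(N_\ell)=2(\dim Y-1)-b(S).\qedhere \]
\end{proof}

\begin{proposition}\label{prop-cone}
With this notation, let $h_1,\dots,h_c$ be forms of degrees $d_1,\dots,d_c\geq1$ vanishing on $Y$. Let $\Sigma\subset Y$ be the locus where $dh_1,\dots,dh_c$ are linearly dependent. Suppose that $Y$ has codimension $c+a$ in $\PP(V')$, where $0\leq a\leq t$, and that
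\[ b(S)<\sum_{i=1}^c(d_i-1). \]
Then a general cone $C$ of $S$ satisfies $\dim(\Sigma\cap C)\geq t-a$.
\end{proposition}

\begin{proof}
Let $T$ be a resolution of the variety of lines defining $C$, and let $U\to T$ be the corresponding $\PP^1$-bundle. Let $H$ be the pullback of $\OO(1)$ under the birational morphism $U\to C$. Let $U_0\subset U$ be the section contracted to the vertex.

Over the smooth locus of $Y$, the annihilators of the affine tangent spaces form a subbundle of $V'^*\otimes\OO$ of rank $c+a$. The pullback of its determinant extends to a saturated rank one subsheaf $L^{-1}\subset\bigwedge^{c+a}V'^*\otimes\OO_U$. As $U$ is smooth, $L^{-1}$ is a line bundle, and it is a subbundle outside a set of codimension two. In particular it is a subbundle along a general fiber of $U\to T$, so $L$ has degree $b(S)$ on the fibers.

The vertex is a smooth point of $Y$, so $L$ is trivial on $U_0$. So is $H$. A line bundle on $U$ is determined by its fiber degree and its restriction to $U_0$, and hence $L\cong H^{b(S)}$. We obtain a nonzero section $s$ of $\bigwedge^{c+a}V'^*\otimes H^{b(S)}$. Each $dh_i$ is conormal to $Y$, so $s\wedge dh_i=0$.

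Suppose $\dim(\Sigma\cap C)<t-a$. Let $W\subset U$ be the preimage of a general linear space of codimension $t-a$. By Bertini's theorem, $W$ is smooth and irreducible of dimension $a+1$. The bundle $H|_W$ is nef and big, $s|_W\neq0$, and the image of $W$ avoids $\Sigma$. Thus the $dh_i$ define a surjection $V'\otimes\OO_W\to\bigoplus H^{d_i-1}|_W$. This contradicts Lemma \ref{lem-vanishing}.
\end{proof}

For the single equation $f$ the locus $\Sigma$ is empty, and we recover Yu's theorem in the following form. Note that if the union of $S\subset F_1(X)$ has codimension $a$ in $X$, then
\begin{equation}\label{eq-dimS}
\dim S=n-2+t-a.
\end{equation}

\begin{corollary}[Yu \cite{Yu}]\label{cor-yu}
If $S\subset F_1(X)$ and $\dim S\geq n-2$, then $d-1\leq b(S)\leq\dim Y-1-t$.
\end{corollary}

\subsection{Non-free lines}
A line $\ell\subset X$ is \emph{free} if $N_{\ell/X}$ is globally generated. In the sequence
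\begin{equation}\label{eq-normal}
0\to N_{\ell/X}(-1)\to(V/\hat\ell)\otimes\OO_\ell\to\OO_\ell(d-1)\to0
\end{equation}
the last map is given by the partial derivatives of $f$. Hence $\ell$ is free exactly when these derivatives span $H^0(\OO_\ell(d-1))$. We will use the fact that all lines through a general point of a smooth projective variety are free \cite[II.3.10--3.11]{Kollar}.

For a proper subvariety $Y\subset X$, let $\theta(Y)$ be the least integer $\theta\geq0$ such that every family of non-free lines with union $Y$ has dimension at most $n-3+\theta$. By convention, we put $\theta(X)=1$.

\begin{proposition}\label{prop-theta}
Let $Y$ have codimension $a\geq1$ in $X$. Then $\theta(Y)\leq\max\{0,d-2-a\}$. If $a=1$, then $\theta(Y)=0$.
\end{proposition}

\begin{proof}
Let $S$ be a family of non-free lines with union $Y$. By \eqref{eq-dimS}, the first claim follows if $t\leq d-3$. We prove this by a variant of \cite[Section 2]{BR}.

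For $\ell\in S$, some nonzero functional on $H^0(\OO_\ell(d-1))$ kills all partial derivatives of $f$. The $(d-1)$-st powers of linear forms span this space. So for general $[x]\in\ell$, the functional does not kill the $(d-1)$-st power of the linear form vanishing at $x$.

Now fix a general cone $C$ with vertex $[x]$. Expand $\nabla f(sx+v)=\sum_{i=0}^{d-1}s^{d-1-i}g_i(v)$, where $g_i:V\to V^*$ has degree $i$ and $g_{d-1}=\nabla f$. By the previous paragraph, a general vector $v$ in the affine cone over $C$ satisfies
\[ \nabla f(v)+\sum_{i=0}^{d-2}\beta_ig_i(v)=0 \]
for some scalars $\beta_0,\dots,\beta_{d-2}$. For fixed $\beta$ this system has finitely many solutions in $V$, because its leading terms have no common zero in $\PP(V)$. The affine cone has dimension $t+2$, so $t+2\leq d-1$.

Suppose now that $a=1$ and $\dim S\geq n-2$. For general $\ell\in S$, the quotient $N_{\ell/X}/N_\ell$ is a line bundle of degree
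\[ (n-d-1)-(n-3-b(S))=b(S)-d+2. \]
This is positive by Corollary \ref{cor-yu}. Since $N_\ell$ is globally generated, so is $N_{\ell/X}$, a contradiction.
\end{proof}

\section{Families of planes}\label{sec-planes}
\subsection{Examples}
The following constructions are classical; compare \cite[Section 3.1]{BR}.

\begin{proposition}\label{prop-examples}
If $X$ is the Fermat hypersurface, then
\[ \dim F_2(X)\geq\max\left\{e(n,d),\ 2n-d-7,\ \left\lfloor\frac{3(n-5)}{2}\right\rfloor\right\}. \]
\end{proposition}

\begin{proof}
If $n$ is odd, group the coordinates in pairs and choose a zero of each binary Fermat form. These points span an $\frac{n-1}{2}$-plane in $X$, which contains a family of planes of dimension $\frac{3(n-5)}{2}$. If $n$ is even, use pairs and one triple. Moving a point on the Fermat curve gives a one-parameter family of $\frac{n-2}{2}$-planes. The planes in them form a family of dimension $\frac{3(n-6)}{2}+1$. This proves the third bound. In particular $F_2(X)$ is nonempty, and the first bound follows by counting equations.

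Finally, let $\zeta^d=-1$. The section $X\cap V(x_1-\zeta x_0)$ is a cone over the Fermat hypersurface $X_0\subset\PP^{n-2}$. Since $n-2\geq3$, the hypersurface $X_0$ contains a line, and so $\dim F_1(X_0)\geq2n-d-7$. Joining these lines to the vertex gives the second bound.
\end{proof}

We record the identity
\begin{equation}\label{eq-compare}
e(n,d)-(2n-d-7)=n-\binom{d+1}{2}.
\end{equation}

\subsection{Local equations}
Let $[x]\in X$ and choose a splitting $V=\langle x\rangle\oplus V'$. Write
\[ f(sx+v)=\sum_{i=1}^ds^{d-i}f_i(v),\qquad v\in V'. \]
The scheme of lines in $X$ through $[x]$ is $F^x(X)=V(f_1,\dots,f_d)\subset\PP(V')$. The planes in $X$ through $[x]$ are the lines in $F^x(X)$. By \eqref{eq-normal}, the differentials $df_1,\dots,df_d$ are dependent at a point of $F^x(X)$ exactly when the corresponding line is not free.

We need to know how this locus grows when linear equations are added.

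\begin{lemma}\label{lem-cut}
Let $Z\subset F^x(X)$ be closed, and let $l_1,\dots,l_j$ be linear forms such that $f_1,l_1,\dots,l_j$ are independent. Let $\Sigma_0\subset Z$ be the locus where the $df_i$ are dependent. Let $\Sigma_j\subset Z$ be the locus where $df_1,\dots,df_d,l_1,\dots,l_j$ are dependent. Then $\dim\Sigma_j\leq\dim\Sigma_0+j$.
\end{lemma}

\begin{proof}
Otherwise, cutting with $\dim\Sigma_0+1$ general hyperplanes gives a projective variety $P\subset\Sigma_j$ of dimension at least $j$ which avoids $\Sigma_0$. Put $G=\bigoplus_{i=2}^d\OO_P(1-i)$. The map
\[ G\to\bigl(V'^*/\langle f_1,l_1,\dots,l_j\rangle\bigr)\otimes\OO_P \]
defined by $df_2,\dots,df_d$ has a kernel at every point. The projectivized kernels form a closed subset $P'\subset\PP(G)$ of dimension at least $j$.

On $P'$, the same differentials map the tautological bundle $\OO_{\PP(G)}(-1)$ to the trivial bundle with fiber $\langle f_1,l_1,\dots,l_j\rangle/\langle f_1\rangle$. This map is given by $j$ sections of $\OO_{\PP(G)}(1)|_{P'}$. That bundle is ample because $G^\vee$ is, so the sections have a common zero. At such a point, a nontrivial combination of $df_2,\dots,df_d$ is a multiple of $df_1=f_1$. Its image in $P$ lies in $\Sigma_0$, a contradiction.
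\end{proof}

\subsection{Dimension}
The next lemma says that a subvariety of small codimension in $X$ cannot be covered by large linear spaces.

\begin{lemma}\label{lem-bezout}
Let $Y\subset X$ be a subvariety of codimension $a$ which is covered by $r$-planes, where $r>a$. Put $s=r-a$ and $c=\dim Y-r$. Then
\[ (d-1)^s\leq\binom{c}{s}. \]
\end{lemma}

\begin{proof}
Let $\Lambda$ be a general member of a covering family, and put $Q=V/\hat\Lambda$. Then $\dim Q=c+a+1$. By generic smoothness there are tangent vectors $\xi_1,\dots,\xi_c\in\operatorname{Hom}(\hat\Lambda,Q)$ to the family whose values $\xi_i(z)$ are independent for $z$ in a dense open set $\Lambda^0\subset\Lambda$. For every $z\in\Lambda$, the gradient $\nabla f(z)$ is a nonzero functional on $Q$ which kills all the $\xi_i(z)$.

Choose general vectors $v_1,\dots,v_r\in Q$. The derivatives of $f$ define a finite morphism on $\Lambda$. So the common zeros of $\partial_{v_1}f,\dots,\partial_{v_r}f$ on $\Lambda$ form a set $Z$ of $(d-1)^r$ distinct points of $\Lambda^0$. As $Z$ is nonempty, the $v_i$ do not span $Q$. Hence $s\leq c$, and the functionals on $Q$ killing the $v_i$ form a projective space $\PP^{c-s}$.

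Let $\Gamma\subset\Lambda^0$ be the locus where $\xi_1(z),\dots,\xi_c(z),v_1,\dots,v_r$ do not span $Q$. It contains $Z$. It is the preimage of a general Schubert variety of codimension $s$ in the Grassmannian of $c$-dimensional subspaces of $Q$. By Kleiman's theorem \cite{Kleiman}, $\Gamma$ has pure dimension $a$, and at a general point of each component the vectors span a hyperplane.

A general $\PP^s\subset\Lambda$ meets $\overline\Gamma$ in $\deg\overline\Gamma$ such points. Each gives an isolated solution $(z,\varphi)$ of the $c$ bilinear equations $\varphi(\xi_i(z))=0$ on $\PP^s\times\PP^{c-s}$. By the multihomogeneous B\'ezout inequality (see \cite[Chapter 12]{Fulton}), $\deg\overline\Gamma\leq\binom cs$.

The forms $\partial_{v_i}f$ have finite base locus $Z$ on $\overline\Gamma$. So $a$ general linear combinations of them cut $\overline\Gamma$ in a finite set containing $Z$. It follows that $(d-1)^r\leq\binom cs(d-1)^a$.
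\end{proof}

We can now prove the main result. Together with Proposition \ref{prop-theta}, it implies Theorem \ref{thm-intro}.

\begin{theorem}\label{thm-main}
Let $B$ be a family of planes in $X$ whose union $Y$ has codimension $a$ in $X$. Let $S$ be the family of lines contained in planes of $B$, and define $a'$ by $\dim S=2n-d-3-a-a'$. Suppose that
\begin{equation}\label{eq-large}
\dim B>\max\left\{2n-d-7+\theta(Y),\ \left\lfloor\frac{3(n-5)}{2}\right\rfloor\right\}.
\end{equation}
Then $a'\geq a$ and $\dim B\leq e(n,d)-a-2a'$.
\end{theorem}

\begin{proof}
Put $y=\dim Y=n-1-a$, $\theta=\theta(Y)$ and $\sigma=a+\theta$. By our convention for $\theta(X)$, we have $\sigma\geq1$. Let $p$ be the dimension of the set of lines of $S$ through a general point of $Y$. Let $t$ be the dimension of the set of planes of $B$ through a general line of $S$. Then
\[ \dim S=y+p-1,\qquad p=n-1-d-a',\qquad \dim B=y+p+t-3, \]
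and $t+1\leq p\leq y-1$.

\smallskip
\emph{Step 1: numerical reductions.} If $\dim S\leq n-3$, then $y+p\leq n-2$ and $t\leq p-1\leq\frac{n-5}{2}$. This gives $\dim B\leq\frac{3(n-5)}{2}$, contrary to \eqref{eq-large}. So $\dim S\geq n-2$. Corollary \ref{cor-yu} gives $y-1-p\geq d-1$, which says that $a'\geq a$.

Since $\dim B=2n-d-5-a-a'+t$, the assumption \eqref{eq-large} also gives
\begin{equation}\label{eq-t}
t\geq a'+\sigma-1.
\end{equation}
If $p-1-t\geq\binom d2$, then
\[ \dim B\leq y+2p-4-\binom d2=e(n,d)-a-2a', \]
and we are done. We therefore assume
\begin{equation}\label{eq-small}
p-1-t<\binom d2
\end{equation}
and derive a contradiction.

\smallskip
\emph{Step 2: planes through a point.} Fix a general point $[x]\in Y$ and a component $B_x$ of the set of planes of $B$ through it. We view $B_x$ as a family of lines in $\PP(V')$, of dimension $p+t-1$. Let $Z\subset F^x(X)$ be its union.

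The points of $Z$ are lines of $S$ through $[x]$, so $\dim Z\leq p$. A general point of $Z$ is a general line of $S$, and so lies on at most a $t$-dimensional set of members of $B_x$. Hence $\dim Z=p$, and a general cone of $B_x$ has dimension $t+1$. The codimension of $Z$ in $\PP(V')$ is $d+a'$. By Lemma \ref{lem-b} and \eqref{eq-small},
\begin{equation}\label{eq-b}
b(B_x)<\binom d2=\sum_{i=1}^d(\deg f_i-1).
\end{equation}

Let $\Sigma_0\subset Z$ be the locus of non-free lines. If $a=0$, then $\Sigma_0$ is empty. On the other hand, \eqref{eq-t} and \eqref{eq-b} allow us to apply Proposition \ref{prop-cone} to $B_x$ and $f_1,\dots,f_d$. This gives $\dim\Sigma_0\geq t-a'\geq0$, a contradiction.

From now on $a\geq1$. Since $[x]$ is general in $Y$, any component of the set of non-free lines in $S$ which has a member through $[x]$ has union $Y$. Such a component has dimension at most $n-3+\theta$. Therefore
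\begin{equation}\label{eq-sigma}
\dim\Sigma_0\leq(n-3+\theta)+1-y=\sigma-1.
\end{equation}

\smallskip
\emph{Step 3: adding linear equations.} Let $\PP(E)\subset\PP(V')$ be the span of $Z$. Choose a basis $f_1,l_1,\dots,l_g$ of the linear forms vanishing on $E$. For $0\leq j\leq g$, define $\Sigma_j\subset Z$ as in Lemma \ref{lem-cut}. By that lemma and \eqref{eq-sigma},
\begin{equation}\label{eq-sigmaj}
\dim\Sigma_j\leq\sigma+j-1.
\end{equation}

We claim that $g>a'$. Take $j=\min\{g,a'\}$, and apply Proposition \ref{prop-cone} to $B_x$ and the forms $f_1,\dots,f_d,l_1,\dots,l_j$. The linear forms do not change the right side of \eqref{eq-b}. So a general cone $C_w$ of $B_x$, with vertex $w\in Z$, satisfies
\[ \dim(\Sigma_j\cap C_w)\geq t-(a'-j)\geq\sigma+j-1. \]
By \eqref{eq-sigmaj}, $C_w$ contains a component of $\Sigma_j$ of dimension $\sigma+j-1$. There are finitely many such components. So one of them, say $\Sigma'$, lies in $C_w$ for all $w$ in a Zariski dense subset of $Z$.

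Let $J\subset X$ be the union of the lines through $[x]$ parameterized by $\Sigma'$. It has dimension $\sigma+j$. For $z\in J$ and $w$ in our dense set, the points $z$, $[x]$ and $w$ lie in a common plane contained in $X$. Hence $\nabla f(z)$ vanishes on $\langle x\rangle\oplus E$, which has codimension $g+1$ in $V$. The Gauss map of $X$ is finite, and it sends $J$ into a $\PP^g$. Thus $\sigma+j\leq g$. Since $\sigma\geq1$, we get $j<g$, which proves the claim.

\smallskip
\emph{Step 4: large linear spaces.} We may now use \eqref{eq-sigmaj} with $j=a'+1$. The conormal space of $Z$ at a smooth point has dimension $d+a'$, so $\Sigma_{a'+1}=Z$. With \eqref{eq-t}, this gives
\[ p\leq\sigma+a'\leq t+1\leq p. \]
Hence $p=\sigma+a'$, and a general cone of $B_x$ is all of $Z$. A cone which is smooth at its vertex is a linear space, so $Z$ is linear. Joining it to $[x]$, we see that $Y$ is covered by $r$-planes with $r=p+1$.

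In the notation of Lemma \ref{lem-bezout},
\[ s=r-a=a'+\theta+1,\qquad c=y-r=d+a'-a-1\leq d+s-3, \]
where the inequality uses $a\geq1$. The lemma now gives
\[ (d-1)^s\leq\binom{d+s-3}{s}\leq(d-2)^s, \]
since the middle term counts the monomials of degree $s$ in $d-2$ variables. This is impossible, as $s\geq1$.
\end{proof}

Put $\theta_X=\max_Y\theta(Y)$, where $Y$ runs over all subvarieties of $X$, including $X$ itself. Proposition \ref{prop-theta} gives
\[ 1\leq\theta_X\leq\max\{1,d-4\}. \]
Moreover, $\theta_X=1$ if the locus of non-free lines has dimension at most $n-3$.

\begin{corollary}\label{cor-expected}
If $n\geq\binom{d+1}{2}+\theta_X$, then $F_2(X)$ has pure dimension $e(n,d)$. If $n<\binom{d+1}{2}$, then the Fermat hypersurface has a family of planes of dimension greater than $e(n,d)$.
\end{corollary}

\begin{proof}
For $n\geq\binom{d+1}{2}+1$ we have
\begin{equation}\label{eq-linear}
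2e(n,d)-3(n-5)=3n+3-2\binom{d+2}{2}\geq\binom{d+1}{2}-2d+4>0.
\end{equation}
In particular $e(n,d)>0$, so $F_2(X)$ is nonempty \cite{HL}. Each component has dimension at least $e(n,d)$. By Theorem \ref{thm-main}, \eqref{eq-compare} and \eqref{eq-linear}, none has larger dimension. The second statement follows from Proposition \ref{prop-examples} and \eqref{eq-compare}.
\end{proof}

\subsection{Irreducibility}
As in \cite{BR}, we show that the planes of every component contain a general line, and that the planes through a general line form an irreducible set.

\begin{corollary}\label{cor-irr}
If $n\geq\binom{d+1}{2}+\max\{3,\theta_X+1\}$, then $F_2(X)$ is irreducible.
\end{corollary}

\begin{proof}
Since $d\leq n-2$, the scheme $F_1(X)$ is irreducible of dimension $2n-d-3$ \cite[Theorem 1.3 and Corollary 1.5]{Yu}. Let $B$ be a component of $F_2(X)$. It has dimension $e(n,d)$, so it satisfies \eqref{eq-large} by \eqref{eq-compare} and \eqref{eq-linear}. Theorem \ref{thm-main} forces $a=a'=0$, and so $S=F_1(X)$.

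Thus every component of the variety of pairs $(\ell,\Phi)$, with $\ell\subset\Phi\in F_2(X)$, dominates $F_1(X)$. It suffices to show that the fiber over a general $\ell$ is irreducible. This fiber is cut out by $\binom{d+1}{2}\leq n-3$ equations in the $\PP^{n-2}$ of planes containing $\ell$, so it is connected.

Choose a general point $[x]\in\ell$. It is a general point of $X$, so $F^x(X)$ is smooth. The fiber is the space of lines in $F^x(X)$ through its general point $\ell$. All of these lines are free, so this space is smooth. Being connected, it is irreducible.
\end{proof}

\section{Plane sections}\label{sec-sections}
Let $\rho_f$ be the map from $V^3$ to the space of ternary forms of degree $d$ given by
\[ \rho_f(v_1,v_2,v_3)=f(s_1v_1+s_2v_2+s_3v_3). \]
The question of when such maps are dominant was studied in \cite{HMP} and by Starr \cite{Starr}. Flatness is stronger. It says that every ternary form of degree $d$, however singular, is a restriction of $f$ in a family of ways of exactly the expected dimension.

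\begin{corollary}\label{cor-flat}
If $\rho_f$ is flat, then $n\geq\binom{d+1}{2}+1$. Conversely, $\rho_f$ is flat if $n\geq\binom{d+1}{2}+\theta_X$. The two bounds agree if $d\leq5$, or if the locus of non-free lines has dimension at most $n-3$.
\end{corollary}

\begin{proof}
Put $D=\binom{d+2}{2}$. The map $\rho_f$ is given by $D$ homogeneous polynomials. It is therefore flat exactly when they form a regular sequence, that is, when $\dim\rho_f^{-1}(0)\leq3n+3-D$. Stratify $\rho_f^{-1}(0)$ by the dimension of the span of $v_1,v_2,v_3$. When they are nonempty, the strata of rank $1$, $2$ and $3$ have dimensions
\[ n+2,\qquad\dim F_1(X)+6,\qquad\dim F_2(X)+9. \]

Suppose $\rho_f$ is flat. The first stratum gives $2n+1\geq D\geq d+4$. So $X$ contains lines, and $\dim F_1(X)\geq2n-d-3$. The second stratum then gives $2n-d+3\leq3n+3-D$, which says that $n\geq\binom{d+1}{2}+1$.

Conversely, suppose $n\geq\binom{d+1}{2}+\theta_X$. Then $\dim F_1(X)=2n-d-3$ by \eqref{eq-yu}, so the first two strata have dimension at most $2n-d+3\leq3n+3-D$. By Corollary \ref{cor-expected}, the third has dimension $e(n,d)+9=3n+3-D$.
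\end{proof}

\end{document}
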